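\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LG}{\mathbb{LG}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bB}{\overline{B}}
\newcommand{\bX}{\overline{\mathcal{X}}}
\newcommand{\bZ}{\overline{\mathcal{Z}}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}
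\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{The Franchetta conjecture for double EPW sextics and EPW cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Laterveer and Vial have conjectured that a cycle defined on a whole locally complete family of polarized hyper-K\"ahler varieties is rationally trivial on the fibres as soon as it is homologically trivial there. We prove this for double EPW sextics and for EPW cubes. We also prove the same statement for the square of a double EPW sextic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chow groups of a projective hyper-K\"ahler variety are far larger than its cohomology. Nevertheless, cohomology is expected to detect every cycle which exists on all the polarized deformations of the variety at once. For $K3$ surfaces this was asked by O'Grady \cite{OG13}, and the general statement was proposed in \cite{FLV19}. We work over $\C$, and Chow groups always have rational coefficients.

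\begin{conj}[O'Grady; Fu, Laterveer, Vial]\label{conj one}
Let $\cF$ be the moduli stack of a locally complete family of polarized hyper-K\"ahler varieties, and let $\cX \to \cF$ be the universal family. If a class in $CH^*(\cX)$ is homologically trivial on the fibres, then its restriction to every fibre is zero.
\end{conj}

This is known as the (generalized) Franchetta conjecture. A stronger form concerns self-products; see \cite{LV} and \cite[Conjecture 3.3]{Maz}.

\begin{conj}\label{conj two}
For every $n \geq 1$, the same holds for the $n$-fold fibre product of $\cX$ over $\cF$.
\end{conj}

For $K3$ surfaces of small genus, Conjecture \ref{conj one} was proved in \cite{PSY}. In higher dimension we have the following result of \cite{FLV19} and \cite{FLV21}.

\begin{thm*}[Fu, Laterveer, Vial]
Conjecture \ref{conj one} holds for the varieties of lines on cubic fourfolds and for the eightfolds of Lehn, Lehn, Sorger and van Straten. For the varieties of lines, Conjecture \ref{conj two} holds with $n = 2$.
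\end{thm*}

Debarre--Voisin fourfolds have recently been treated by Akazawa \cite{Aka}. For double EPW sextics and EPW cubes, Conjecture \ref{conj one} has been obtained modulo algebraic equivalence, by means of Gushel--Mukai varieties \cite{BL, Lat}. This weaker form gives no information on $0$-cycles, and the passage to rational equivalence is left open in \cite{Lat}. On a double EPW sextic one also knows that the subring generated by the polarization and the Chern classes injects into cohomology \cite{Fer}, and that all divisors can be added to it \cite{Lat}. Finally, Mazzanti \cite{Maz} has proved the Franchetta property for double EPW quartics, a related family which is not locally complete.

Our result is the following.

\begin{thm}\label{main}
\mbox{}
\begin{enumerate}[i)]
\item Conjecture \ref{conj one} holds for double EPW sextics.
\item Conjecture \ref{conj one} holds for EPW cubes.
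\item Conjecture \ref{conj two} holds for double EPW sextics with $n = 2$.
\end{enumerate}
\end{thm}

In each case the proof gives an explicit basis for the cycles which come from the universal family. We make no claim about higher powers.

\subsection{Generically defined cycles}\label{generically defined}

Let $\cX \to B$ be a smooth projective family over a smooth irreducible base, and let $X$ be a fibre.

\begin{defin}
The ring $R^*(X)$ of \emph{generically defined} cycles is the image of $CH^*(\cX) \to CH^*(X)$. The family has the \emph{Franchetta property} if $R^*(X)$ injects into $H^*(X, \Q)$ for every fibre $X$.
\end{defin}

A class on $\cX$ which vanishes on the very general fibre vanishes on all fibres, by specialization. Hence it is enough to prove the Franchetta property after a dominant base change \cite[Remark 2.6]{FLV19}. We shall use a parameter space of Lagrangian subspaces in place of $\cF$.

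\subsection{Double EPW sextics and EPW cubes}\label{background}

Let $V$ be a vector space of dimension $6$ with a volume form. The wedge product is a symplectic form $(\cdot, \cdot)$ on $\ext{3} V$, and we write $\LG$ for the $55$-dimensional Grassmannian of Lagrangian subspaces. We treat two cases together. Each consists of a variety $S$, a Lagrangian subbundle $F \subset \ext{3} V \otimes \cO_S$, a line bundle $M$ with $M^{2} \cong \det F$, and an integer $r$:
\[
\begin{array}{l|cccc}
 & S & F & M & r \\ \hline
\text{sextics} & \PP(V) & F_v = v \wedge \ext{2} V & \cO(-3) & 1 \\
\text{cubes} & \Gr(3, V) & F_U = \ext{2} U \wedge V & \cO(-2) & 2
\end{array}
\]
All these data are $SL(V)$-equivariant. We denote by $h$ the class $c_1(\cO_S(1))$, as well as its pull-backs.

For $A \in \LG$ and $s \in S$ let $K = A \cap F_s$, and let $Y_A[k] \subset S$ be the locus where $\dim K \geq k$. The symplectic form gives an exact sequence
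\begin{equation}\label{four terms}
0 \to K \to F_s \to A^\vee \to K^\vee \to 0.
\end{equation}
Its determinant is a trivialization $\delta(A, F_s)$ of the line
\[
\det A \otimes \det F_s \otimes (\det K)^{-2}.
\]
A non-zero element $a \in \det A$ therefore determines an isomorphism $M_s^2 \cong (\det K)^2$.

\begin{defin}
A \emph{root} at $(A, a, s)$ is one of the two isomorphisms $u \colon M_s \to \det K$ whose square is the above isomorphism.
\end{defin}

Every isomorphism $u \colon M_s \to \det K$ is a root for exactly one $a$.

Suppose that $A$ is general. Then $A$ contains no non-zero decomposable vector, and $Y_A[r + 2]$ is empty. The roots form an \'etale double covering of $Y_A[r] \setminus Y_A[r + 1]$, and we let $X_A$ be the normalization of $Y_A[r]$ in this covering. This is the description given by Debarre and Kuznetsov \cite{DK} of the varieties constructed in \cite{OG06} and \cite{IKKR}.

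\begin{thm*}[O'Grady; Iliev, Kapustka, Kapustka, Ranestad]
For general $A$, the variety $X_A$ is a hyper-K\"ahler manifold of $K3^{[r + 1]}$-type, and the covering involution $\iota$ is antisymplectic. The pairs $(X_A, h)$ form a locally complete family.
\end{thm*}

One calls $X_A$ a \emph{double EPW sextic} when $r = 1$, and an \emph{EPW cube} when $r = 2$. The fixed locus $Z$ of $\iota$ is a Lagrangian submanifold, isomorphic to $Y_A[r + 1]$.

\subsection{Plan of the paper}

In Section \ref{universal} we project the total space of the family to $S$. This is in the spirit of the projective bundle argument of \cite{PSY} and \cite{FLV19}, but here the double covering could a priori carry additional cycles. It does not, because a root determines $a$. We obtain generators for $R^*(X)$, together with two series of relations.

Section \ref{pushforward} recalls a formula for Lagrangian degeneracy loci. In Sections \ref{sextics} and \ref{cubes} we find the remaining relations on $X$. They come from the absence of decomposable vectors in $A$.

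The rest of the paper deals with the square of a double EPW sextic. Two points of $X$ give three Lagrangian subspaces $A$, $F_{v_1}$, $F_{v_2}$, hence a quadratic space. In Section \ref{orthogonal} we show that the Euler class $e$ of this space, the diagonal $\Delta$ and the graph $\Gamma$ of $\iota$ are the only new generators. The main difficulty is to prove that $\Delta - \Gamma$ is divisible by $e$. We do this in Section \ref{diagonal}, using a cycle supported on singular members of the family. The theorem is deduced in Section \ref{conclusion}.

Throughout, $p_j = j!\, \mathrm{ch}_j$ denotes the $j$-th power sum of the Chern roots, and projective bundles parametrize lines.

\section{The universal double covering}\label{universal}

Let $I_k \subset \LG \times S$ be the locus where $\dim K = k$. It is smooth, with normal bundle $\Sym^2 K^\vee$. The map
\begin{equation}\label{affine bundle}
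I_k \to \Gr(k, F), \qquad (A, s) \mapsto (s, K)
\end{equation}
is an affine bundle: its fibre is the space of Lagrangian subspaces of $K^\perp / K$ transverse to $F_s / K$.

Let $\bB$ be the variety of pairs $(A, a)$ with $0 \neq a \in \det A$. We take the preimage of $I_r \cup I_{r + 1}$ in $\bB \times S$, and we call $\bX$ its normalization in the covering of roots over $I_r$.

The local structure of $\bX$ is described in \cite[Sections 3 and 4]{DK}. Near a point of $I_{r + 1}$, the space $K$ is the kernel of a symmetric matrix of size $r + 1$. This matrix defines a submersion to $\Sym^2 \C^{r + 1}$, and $\bX$ is the pull-back of
\[
\C^{r + 1} \to \Sym^2 \C^{r + 1}, \qquad w \mapsto w^2.
\]
So $\bX$ is smooth. The fixed locus $\bZ$ of its involution has codimension $r + 1$, and it maps isomorphically to the preimage of $I_{r + 1}$.

Let $N$ be the normal bundle of $\bZ$. By the local description, $N / \pm 1$ is the cone of forms of rank at most $1$ in $\Sym^2 K^\vee$. Hence $N \cong K^\vee \otimes L$ with $L^2$ trivial, and with rational coefficients
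\begin{equation}\label{normal bundle}
c(N) = c(K^\vee).
\end{equation}

By Kleiman's theorem, the above submersion remains one on $\{A\} \times S$ for general $A$. We fix a dense open set $B \subset \bB$ over which this holds and $A$ is general in the sense of Section \ref{background}. The restriction $\cX \to B$ of $\bX$ is a smooth projective family with fibres $X_A$. We write $\cZ = \bZ \cap \cX$. From now on, $R^*$ refers to this family or to its square.

\begin{lemma}\label{strata}
\mbox{}
\begin{enumerate}[i)]
\item The Chow rings of $\bX \setminus \bZ$ and of $\bZ$ are
\[
CH^*(\Gr(k, F)) \big/ \big( c_1(K) - c_1(M) \big),
\]
with $k = r$ and $k = r + 1$ respectively.
\item A class of codimension at most $7$ on $\bX$ is zero if it restricts to zero on $\bX \setminus \bZ$ and on $\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since a root determines $a$, the variety $\bX \setminus \bZ$ is the complement of the zero section in the line bundle $\Hom(M, \det K)$ over $I_r$. The variety $\bZ$ is the complement of the zero section in $\det A$ over $I_{r + 1}$, where $c_1(A) = 2 c_1(K) - 2 c_1(M)$. So i) follows from \eqref{affine bundle}.

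Let $i$ be the inclusion of $\bZ$. A class as in ii) has the form $i_* \kappa$, and $\kappa \cdot c_{r + 1}(K^\vee) = 0$ by \eqref{normal bundle}. The bundle $F$ has rank $10$, so on $\Gr(r + 1, F)$ the relations among the $c_j(K)$ over $CH^*(S)$ start in degree $10 - r \geq 8$. In degree at most $7$, the ring $CH^*(\bZ)$ thus agrees with the polynomial ring $CH^*(S)[c_2(K), \dots, c_{r + 1}(K)]$. It follows that $\kappa = 0$.
\end{proof}

By a \emph{formal bundle} of rank $m$ we mean a list of classes $c_1, \dots, c_m$, where $c_j$ has codimension $j$. Its power sums, and those of its symmetric square, are defined by the usual universal polynomials.

\begin{prop}\label{generators}
There is a formal bundle $E$ of rank $r + 1$ on $\bX$ with
\[
c_1(E) = -c_1(M), \qquad c_{r + 1}(E) = [\bZ],
\]
whose Chern classes restrict to those of $K^\vee$ on both $\bX \setminus \bZ$ and $\bZ$. The ring $CH^*(\cX)$ is generated by $CH^*(S)$ and the classes $c_j(E)$. On a fibre $X$ of $\cX \to B$ we have, for $j = 3$ and $j = 5$,
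\begin{align}
2 p_j(E) &= -p_j(F), \label{first series} \\
p_j(\Sym^2 E) - p_j(E) &= p_j(T_S). \label{second series}
\end{align}
\end{prop}

\begin{proof}
Consider the virtual bundle $D = T_S + T_{\bB} - T_{\bX}$ on $\bX$. On the open stratum
\[
D = \Sym^2 K^\vee = \Sym^2(K^\vee \oplus \cO) - (K^\vee \oplus \cO),
\]
while on the closed stratum $D = \Sym^2 K^\vee - N$.

The classes $c_1(E)$ and $c_{r + 1}(E)$ have the required restrictions, by Lemma \ref{strata} and \eqref{normal bundle}. When $r = 2$ we must also define $c_2(E)$. For a bundle of rank $3$ one has $p_2(\Sym^2 E) - p_2(E) = 5 c_1(E)^2 - 8 c_2(E)$, so we set
\[
8 c_2(E) = 5 c_1(E)^2 - p_2(D).
\]
By the description of $D$, this class restricts to $c_2(K^\vee)$ on both strata.

By Lemma \ref{strata}, the subring generated by $CH^*(S)$ and the $c_j(E)$ surjects onto the Chow ring of each stratum. It contains $[\bZ]$, so by the localization sequence it is all of $CH^*(\bX)$. The same generators then serve for the open subset $\cX$.

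For odd $j$, the identities
\[
p_j(A^\vee - F) = 2 p_j(E), \qquad p_j(D) = p_j(\Sym^2 E) - p_j(E)
\]
hold on each stratum, the first one by \eqref{four terms}. For $j \leq 7$ they therefore hold on $\bX$. On the fibre $X$ the bundle $A$ is trivial and $D = T_S - T_X$. Finally, the odd power sums of $T_X$ vanish because $T_X \cong T_X^\vee$.
\end{proof}

For double EPW sextics, the technique of deriving Chow relations from a comparison of $T_X$ with $T_S$ along the fixed locus is due to Ferretti \cite{Fer}.

\section{A push-forward formula}\label{pushforward}

On $\LG \times S$ let $q_j = c_j(A^\vee - F)$. The even power sums of $A^\vee - F$ vanish, since $A + A^\vee = F + F^\vee$ in $K$-theory. We need Schur's polynomials
\begin{equation}\label{schur}
Q_{l, m} = q_l q_m + 2 \sum_{i = 1}^{m} (-1)^i q_{l + i} q_{m - i}, \qquad
Q_{l, m, n} = Q_{l, m} q_n - Q_{l, n} q_m + Q_{m, n} q_l.
\end{equation}
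Let $\widetilde{I}_k$ be the variety of triples $(A, s, K)$, where $K$ is any $k$-dimensional subspace of $A \cap F_s$. Let $\pi_k$ be its projection to $\LG \times S$. The next lemma is a case of the known formulas for symmetric and Lagrangian degeneracy loci \cite{Pra, Kaz}. We recall the argument in order to fix the conventions.

\begin{lemma}\label{gysin}
In the $SL(V)$-equivariant Chow ring of $\LG \times S$ we have
\[
\pi_{2*}(1) = Q_{2, 1}, \qquad \pi_{3*}(1) = Q_{3, 2, 1}, \qquad \pi_{3*}(c_2(K)) = Q_{4, 3, 1}.
\]
\end{lemma}

\begin{proof}
We construct a full flag $K_1 \subset \dots \subset K_k = K$ one step at a time, and we put $z_i = -c_1(K_i / K_{i - 1})$. The $i$-th step is the zero locus in $\PP(F / K_{i - 1})$ of the map
\[
K_i / K_{i - 1} \to (A / K_{i - 1})^\vee.
\]
This locus is smooth of the expected dimension, being a bundle of Lagrangian Grassmannians over a flag bundle of $F$. The bundles $F / K_{i - 1}$ and $A / K_{i - 1}$ have the same rank. Hence the push-forward of $z_i^{m - 1}$ along the $i$-th step is the part of degree $m$ of
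\[
c\big( (A / K_{i - 1})^\vee - F / K_{i - 1} \big) = c(A^\vee - F) \prod_{j < i} \frac{1 - z_j}{1 + z_j}.
\]
By iteration, $\prod z_i^{\lambda_i - 1}$ pushes forward to
\[
\prod_{j < i} \frac{1 - R_{ji}}{1 + R_{ji}} \; q_{\lambda_1} \cdots q_{\lambda_k},
\]
where $R_{ji}$ raises $\lambda_j$ and lowers $\lambda_i$ by one. This is $Q_\lambda$ by \cite[Sections III.2 and III.8]{Mac}. Finally, along the flag bundle of $K$, the class $z_1$ pushes forward to $1$ when $k = 2$. When $k = 3$, the classes $z_1^2 z_2$ and $z_1^3 z_2^2$ push forward to $1$ and $c_2(K)$.
\end{proof}

\section{Relations on a double EPW sextic}\label{sextics}

Let $r = 1$. From $F_v \cong \langle v \rangle \otimes \ext{2}(V / \langle v \rangle)$ we get
\begin{equation}\label{F sextic}
F = \ext{2} V \otimes \cO(-1) - V \otimes \cO(-2) + \cO(-3)
\end{equation}
in equivariant $K$-theory. The two relations in the next proposition follow from the results of Ferretti \cite{Fer}. We include short proofs.

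\begin{prop}\label{ring sextic}
Let $X$ be a fibre of $\cX \to B$. Then $3 h Z = 10 h^3$ and $Z^2 \in \Q h^4$. The classes $1, h, h^2, Z, h^3, h^4$ span $R^*(X)$, and they are linearly independent in cohomology.
\end{prop}

\begin{proof}
We have $c(E) = 1 + 3h + Z$, so $R^*(X)$ is generated by $h$ and $Z$. Since $p_3(F) = 6 h^3$ and $p_3(E) = 27 h^3 - 9 h Z$, the first relation is \eqref{first series}.

The decomposable vectors in $\PP(F)$ form a bundle over $\PP(V)$, with fibre $\Gr(2, 5) \subset \PP^9$ of codimension $3$ and degree $5$. Its class is $5 \xi^3 + h P(h, \xi)$, where $\xi$ is the relative hyperplane class and $P$ is a quadratic polynomial. This class vanishes on the bundle $\PP(K)$ over $Z$, because $A$ contains no non-zero decomposable vector. Pushing forward to $Z$, we find that $c_2(K)$ is a multiple of $h^2$ there. By \eqref{normal bundle}, $Z^2$ is then a multiple of $h^2 Z$, hence of $h^4$.

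It remains to separate $h^2$ and $Z$ in cohomology. Let $\sigma$ be the symplectic form. Then $Z \sigma \overline{\sigma} = 0$ and $h^2 \sigma \overline{\sigma} \neq 0$, and the class of $Z$ is not zero.
\end{proof}

\section{Relations on an EPW cube}\label{cubes}

Let $r = 2$, and let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle on $S = \Gr(3, V)$. We put
\[
x_j = p_j(\cU^\vee), \qquad y_j = p_j(E), \qquad x = x_2, \qquad y = y_2.
\]
Thus $x_1 = h$, $y_1 = 2h$ and $p_j(\cQ) = (-1)^{j + 1} x_j$ for $j \geq 1$. The ring $CH^*(S)$ is generated by $h$, $x$ and $x_3$. The vanishing of $c_4$ and $c_5$ for $\cU$ and $\cQ$ amounts to
\begin{equation}\label{grassmannian}
\begin{aligned}
h^4 + 3 x^2 + 8 h x_3 &= 0, &\qquad x_4 &= -h^2 x, \\
h^5 + 15 h x^2 + 20 h^2 x_3 + 24 x_5 &= 0, & x x_3 &= h^3 x.
\end{aligned}
\end{equation}
The power sums $p_1, \dots, p_5$ of $T_S = \cU^\vee \otimes \cQ$ are
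\[
6h, \qquad 2 h^2, \qquad 6 x_3, \qquad 8 h x_3 - 6 x^2, \qquad 6 x_5.
\]
The bundle $F$ is an extension of $\ext{2} \cU \otimes \cQ = T_S(-1)$ by $\ext{3} \cU = \cO(-1)$. Therefore
\begin{equation}\label{F cube}
p_1(F) = -4h, \quad p_3(F) = 6 x_3 + 2 h^3, \quad p_5(F) = 6 x_5 + 20 h^2 x_3 + 30 h x^2.
\end{equation}

Now let $X$ be a fibre of $\cX \to B$.

\begin{lemma}\label{odd relations}
The following relations hold in $CH^*(X)$:
\begin{gather*}
4 x_3 = h y - h^3, \qquad 4 Z = 5 (h^3 - h y), \qquad 3 x^2 = h^4 - 2 h^2 y, \\
h x y = 5 h^3 x, \qquad 5 h^3 y = 2 h^5, \qquad 5 h y^2 = 3 h^5.
\end{gather*}
In particular $R^*(X)$ is generated by $h$, $x$ and $y$.
\end{lemma}

\begin{proof}
For $j = 3$, Equations \eqref{first series} and \eqref{second series} read
\[
y_3 = -3 x_3 - h^3, \qquad 6 y_3 + 6 h y = 6 x_3.
\]
So $4 x_3 = h y - h^3$ and $4 y_3 = -3 h y - h^3$. Substituting in \eqref{grassmannian}, we obtain the stated formulas for $x^2$ and $hxy$, and also $24 x_5 = 5 h^3 y - h^5$.

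As $E$ has rank $3$, Newton's identities give
\begin{align*}
6 Z &= y_1^3 - 3 y_1 y + 2 y_3, \\
6 y_4 &= y_1^4 - 6 y_1^2 y + 3 y^2 + 8 y_1 y_3, \\
6 y_5 &= y_1^5 - 5 y_1^3 y + 5 y_1^2 y_3 + 5 y y_3.
\end{align*}
The first line is the formula for $Z$. The other two become
\[
2 y_4 = y^2 - 12 h^2 y + 4 h^4, \qquad 24 y_5 = 108 h^5 - 225 h^3 y - 15 h y^2.
\]
For $j = 5$, Equations \eqref{first series} and \eqref{second series} read
\begin{equation}\label{degree five}
8 y_5 = 55 h^3 y - 19 h^5, \qquad 18 y_5 + 10 h y_4 + 10 y y_3 = 6 x_5.
\end{equation}
Comparing the two expressions for $y_5$ we find
\[
h y^2 + 26 h^3 y - 11 h^5 = 0.
\]
Substituting the first equation of \eqref{degree five} in the second we find
\[
h y^2 - 24 h^3 y + 9 h^5 = 0.
\]
Together these give the last two relations. The final assertion follows from Proposition \ref{generators}, since $c_2(E) = 2 h^2 - y / 2$.
\end{proof}

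\begin{rem}
The definition of $c_2(E)$ gives $c_2(X) = h^2 + 2y$, so that $8 Z = 5 (3 h^3 - h c_2(X))$ in the Chow ring. In cohomology this formula was proved by Rizzo \cite{Riz}.
\end{rem}

Two relations of codimension $4$ are still missing. It will be enough to know them modulo $h$.

\begin{lemma}\label{even relations}
The classes $y^2$ and $xy$ belong to $h R^3(X)$.
\end{lemma}

\begin{proof}
Let $P = \PP(K)$ over $\cX \setminus \cZ$, with relative hyperplane class $\xi$. The projection $F \to T_S(-1)$ induces on $P$ a map
\[
\varphi \colon \cU \to \cQ' = \cQ \otimes \cO(\xi - h).
\]
An element of $F_U$ whose image in $\ext{2} U \otimes V / U$ has rank at most $1$ is decomposable. Hence the kernel of $\varphi$ has dimension at most $1$ at every point.

Let $\eta_1, \eta_2$ be the relative hyperplane classes on $\PP(\cU) \times_P \PP(\cU)$. The map $\varphi$ gives a section of $\cQ'(\eta_1) \oplus \cQ'(\eta_2)$ which can only vanish on the diagonal. It follows that
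\[
(\eta_1 - \eta_2) \, c_3(\cQ'(\eta_1)) \, c_3(\cQ'(\eta_2)) = 0.
\]
Put $d_j = c_j(\cQ' - \cU)$. The class $\eta_1^j c_3(\cQ'(\eta_1))$ pushes forward from $\PP(\cU)$ to $d_{j + 1}$. So multiplying by $\eta_1$ and by $\eta_1^2$ we obtain, on $P$,
\[
d_2^2 - d_1 d_3 = 0, \qquad d_2 d_3 - d_1 d_4 = 0.
\]
We multiply the first equation by $\xi$ and push both forward. We get two polynomials of degree $4$ in $h, x, x_3, c_2(E)$ which vanish on $\cX \setminus \cZ$. By Lemma \ref{strata} we have $CH^1(\cZ) = \Q h$, so on $X$ both polynomials are multiples of $hZ$.

We compute them in $R^*(X) / (h)$, where $x_3 = x^2 = 0$. With $s = x / 2$ we have $c(\cU) = 1 - s$ and $c(\cQ) = 1 + s$, so
\[
c(\cQ' - \cU) = (1 + \xi)^3 + s (2 + 4 \xi + 3 \xi^2 + \xi^3).
\]
Therefore
\[
\xi (d_2^2 - d_1 d_3) = 6 \xi^5, \qquad d_2 d_3 - d_1 d_4 = 3 \xi^5 + 5 s \xi^3.
\]
Modulo $h$, the classes $\xi^3$ and $\xi^5$ push forward to $-c_2(E) = y / 2$ and $c_2(E)^2 = y^2 / 4$. We conclude that $y^2 = xy = 0$ in $R^*(X) / (h)$.
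\end{proof}

\begin{prop}\label{ring cube}
For $j = 2, 3, 4$ the space $R^j(X)$ is spanned by $h^j$, $h^{j - 2} x$ and $h^{j - 2} y$. For the other values of $j$ it is spanned by $h^j$. The ring $R^*(X)$ injects into cohomology.
\end{prop}

\begin{proof}
By the two lemmas, $R^3 = h R^2$ and $x^2, xy, y^2 \in h^2 R^2$. Hence $R^j = h^{j - 2} R^2$ for all $j \geq 2$.

For a $0$-cycle $z$ let $\langle z \rangle = \deg z / \deg h^6$. By Lemma \ref{gysin} and \eqref{F cube}, the class of $Y_A[2]$ in $S$ is a polynomial in $h$ and $x_3$. A non-degenerate quadratic form on $V$ defines an automorphism $U \mapsto U^\perp$ of $S$, which pulls $\cU^\vee$ back to $\cQ$. It fixes $h$ and $x_3$ and changes the sign of $x$. So $\langle h^4 x \rangle = 0$. Lemma \ref{odd relations} now gives
\[
\langle h^2 x y \rangle = 0, \quad \langle h^4 y \rangle = \tfrac{2}{5}, \quad \langle h^2 y^2 \rangle = \tfrac{3}{5}, \quad \langle h^2 x^2 \rangle = \tfrac{1}{15}, \quad \langle x^2 y \rangle = -\tfrac{4}{15}.
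\]
The Gram matrix of $h^2, x, y$ for the pairing $(\alpha, \beta) \mapsto \langle h^2 \alpha \beta \rangle$ has determinant $11 / 375$. This proves injectivity in codimension $2$, $3$ and $4$.

Next write $xy = h^2 (\lambda x + \mu y + \nu h^2)$. Multiplying by $x$ and taking degrees, we find $\lambda = -4$. Multiplying instead by $h$ and using $hxy = 5 h^3 x$, we get
\[
9 h^3 x = \mu h^3 y + \nu h^5.
\]
Since $h^3 y \in \Q h^5$, it follows that $R^5 = \Q h^5$, and then $R^6 = \Q h^6$.
\end{proof}

\section{An orthogonal bundle on the square}\label{orthogonal}

From now on $r = 1$ and $G = SL(V)$. We use the equivariant Chow groups of Edidin and Graham \cite{EG98}. On a product, a subscript $i$ refers to the $i$-th factor. Thus $\iota_1$ and $\iota_2$ are the two involutions of $X \times X$. We write $\Delta$ for the diagonal and $\Gamma$ for the graph of $\iota$, both on a fibre and in the family.

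\subsection{Three Lagrangian subspaces}

Let $[v_1] \neq [v_2]$ be points of $\PP(V)$, and write $F_i = F_{v_i}$. The space
\[
F_{12} = F_1 \cap F_2 = v_1 \wedge v_2 \wedge V
\]
has dimension $4$ and consists of decomposable vectors. As the points vary, we have $\det F_{12} \cong M_1 \otimes M_2$. The spaces $H_i = F_i / F_{12}$ have dimension $6$ and are dual to each other.

Let $A$ be a Lagrangian subspace with $A \cap F_{12} = 0$, and let $K_i = A \cap F_i$ have dimension $k_i$. Put $A' = A \cap (F_1 + F_2)$. Then $A / A' \cong F_{12}^\vee$, and $A'$ embeds as a Lagrangian subspace of $F_{12}^\perp / F_{12} = H_1 \oplus H_2$. It carries the quadratic form
\[
\alpha_1 + \alpha_2 \mapsto (\alpha_1, \alpha_2), \qquad \alpha_i \in F_i,
\]
which is familiar from the theory of the Maslov index (see \cite{Wall}). The projection $A' \to H_1$ has kernel $K_2$, and its image is the annihilator $K_2^\perp \subset H_1$. The form descends to a non-degenerate form on
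\[
W = A' / (K_1 \oplus K_2) \cong K_2^\perp / K_1.
\]
In families with $k_1, k_2$ constant, $W$ is an orthogonal bundle of rank $6 - k_1 - k_2$, with class
\begin{equation}\label{class of W}
W = H_1 - K_1 - K_2^\vee.
\end{equation}

\begin{rem}\label{reconstruction}
Conversely, $A$ can be recovered in three steps:
\begin{enumerate}[a)]
\item choose a flag $K_1 \subset K_2^\perp \subset H_1$;
\item choose a non-degenerate quadratic form on $K_2^\perp / K_1$, which determines the image of $A'$ in $H_1 \oplus H_2$;
\item lift this image to a subspace $A' \subset F_{12}^\perp$, and choose a Lagrangian subspace of $A'^\perp / A'$ transverse to $F_{12}$.
\end{enumerate}
Both choices in c) range over affine spaces. The stabilizer of $(F_1, F_2)$ in the symplectic group of $\ext{3} V$ is transitive on all these choices. Indeed it surjects onto $GL(H_1)$, and it contains the unipotent radical of the stabilizer of $F_{12}$.
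\end{rem}

An \emph{orientation} of a quadratic space $W$ is an element of norm $1$ in $\det W$.

\begin{lemma}\label{orientation}
Fix $k_1$ and $k_2$. A pair of roots $u_i$ at $(A, a, [v_i])$ determines an orientation of $W$, algebraically and $G$-equivariantly. Changing the sign of one root reverses the orientation.
\end{lemma}

\begin{proof}
We have
\[
\det W \cong \det A \otimes \det F_{12} \otimes (\det K_1)^{-1} \otimes (\det K_2)^{-1}.
\]
So the line $(\det W)^2$ has two trivializations: the discriminant, and
\[
\delta(A, F_1) \, \delta(A, F_2) \, \delta(F_1, F_2)^{-1}.
\]
Their ratio is invariant under the symplectic group. This group is transitive on triples with the given intersection dimensions, so the ratio is a constant.

Under $\det F_{12} \cong M_1 \otimes M_2$, the trivialization $\delta(F_1, F_2)$ is an invertible function on the complement of the diagonal in $\PP(V)^2$. It is therefore constant as well. Hence $a \otimes u_1^{-1} \otimes u_2^{-1} \in \det W$ has constant norm, and we rescale it by a fixed scalar.
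\end{proof}

An oriented orthogonal bundle $W$ of rank $4$ has an Euler class \cite{EG95}, which is easy to describe with rational coefficients. The Hodge star splits $\ext{2} W$ as $\Lambda^+ \oplus \Lambda^-$, and we set
\[
e(W) = \tfrac{1}{4} \big( c_2(\Lambda^-) - c_2(\Lambda^+) \big).
\]
This class changes sign with the orientation. If $W$ has a maximal isotropic subbundle with Chern roots $z_1, z_2$, then $e(W) = \pm z_1 z_2$, according to the ruling. By the splitting principle, $e(W)^2 = c_4(W)$.

\subsection{Generators}

Let $\cW \subset \bX \times_{\bB} \bX$ be the open set where
\[
[v_1] \neq [v_2], \qquad k_1 = k_2 = 1, \qquad A \cap F_{12} = 0.
\]
On $\cW$ the bundle $W$ is oriented of rank $4$. Its Euler class $e$ is anti-invariant under both $\iota_1$ and $\iota_2$.

\begin{lemma}\label{open stratum}
Every class in $CH^*_G(\cW)$ has the form $P + e P'$, where $P$ and $P'$ are polynomials in $h_1$, $h_2$ and the $c_j(V)$. The same holds in $CH^*(\cW)$, without the $c_j(V)$.
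\end{lemma}

\begin{proof}
Let $\Phi$ be the variety of pairs $[v_1] \neq [v_2]$ together with a flag as in Remark \ref{reconstruction}. Its Chow ring is generated by the $h_i$ and the $c_1(K_i)$, and in the equivariant case the $c_j(V)$.

Let $\Phi' \to \Phi$ be the bundle of oriented non-degenerate forms on $K_2^\perp / K_1$, with fibre $GL_4 / SO_4$. It is an open substack of the vector bundle $\Hom(\C^4, K_2^\perp / K_1)$ over $\Phi \times BSO_4$. With rational coefficients, Chow groups equivariant for a connected reductive group are the Weyl invariants in those for a maximal torus \cite{EG98}. So $CH^*(\Phi')$ is generated over $CH^*(\Phi)$ by $c_2(W)$ and $e(W)$, and likewise $G$-equivariantly.

To pass from $\Phi'$ to $\cW$ we perform step c) and choose an isomorphism $u_1 \colon M_1 \to K_1$. Indeed $u_1$ determines $a$, and then the orientation determines $u_2$. These operations give two affine bundles and a $\C^*$-bundle, so they add no generators. Finally, on $\cW$ we have $c_1(K_i) = -3 h_i$. By \eqref{class of W}, the classes $c_2(W)$ and $e^2 = c_4(W)$ are polynomials in the $h_i$ and the $c_j(V)$.
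\end{proof}

Over $B$ the condition $A \cap F_{12} = 0$ is automatic. So the complement of $\cW$ in $\cX \times_B \cX$ is $\cZ_1 \cup \cZ_2 \cup \Delta \cup \Gamma$. We extend $e$ to $\cX \times_B \cX$ in any way, apply the projector
\begin{equation}\label{projector}
\tfrac{1}{4} (1 - \iota_1^*)(1 - \iota_2^*),
\end{equation}
and keep the name $e$ for the result. Since $\iota_i$ is the identity on $\cZ_i$, the class $e$ restricts to zero on $\cZ_i$. In view of Proposition \ref{ring sextic}, on $X \times X$ we have
\begin{equation}\label{e kills}
e Z_i = 0, \qquad e h_i^3 = 0.
\end{equation}

Let $D^* \subset R^*(X \times X)$ be the subring generated by $h_1, h_2, Z_1, Z_2$.

\begin{prop}\label{generators square}
We have
\[
R^*(X \times X) = D^* + e \, \Q[h_1, h_2] + \Delta \cdot D^* + \Gamma \cdot D^*.
\]
Moreover $(\Delta + \Gamma) h_1 \in D^5$, and $e^2 \in D^4 + \Q (\Delta + \Gamma)$.
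\end{prop}

\begin{proof}
Outside $\Delta \cup \Gamma$, the set $\cZ_1 \cup \cZ_2$ consists of the three strata where $(k_1, k_2)$ is $(2, 1)$, $(1, 2)$ or $(2, 2)$. Each of them is an open subset of the variety obtained from Remark \ref{reconstruction} by adding one $\C^*$-bundle. The latter is the choice of $u_i$ if $k_i = 1$, and the choice of $a$ if $k_1 = k_2 = 2$. No orientation is involved, so step b) gives an open subset of a vector bundle.

The Chow ring of each stratum is thus generated by the $h_i$ and the Chern classes of the $K_i$. By Proposition \ref{generators}, these are restrictions of polynomials in $h_i$ and $[\cZ_i]$. The closures of the strata have classes $[\cZ_1]$, $[\cZ_2]$ and $[\cZ_1][\cZ_2]$. Hence a class on $\cX \times_B \cX$ which vanishes on $\cW$ is a polynomial in the $h_i$ and $[\cZ_i]$, plus classes pushed forward from $\Delta \cong \cX$ and $\Gamma \cong \cX$.

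Together with Lemma \ref{open stratum}, this gives the first assertion. Applied to the difference of $e^2$ and the polynomial representing $c_4(W)$, it gives $e^2 \in D^4 + \Q \Delta + \Q \Gamma$. Averaging over $\iota_1$ yields the last assertion.

The diagonal of $\PP(V)^2$ pulls back to $\sum_j h_1^j h_2^{5 - j}$. On $\cX \times_B \cX$ this class is supported on $\Delta \cup \Gamma$ and is $\iota_1$-invariant. As $CH^1(\cX) = \Q h$, it is a multiple of $(\Delta + \Gamma) h_1$. It is not zero in the cohomology of $X \times X$, so $(\Delta + \Gamma) h_1 \in D^5$.
\end{proof}

\section{The anti-invariant part of the diagonal}\label{diagonal}

This section is devoted to the following relation.

\begin{prop}\label{key}
There is a quadratic polynomial $P$ such that
\[
\Delta - \Gamma = e \cdot P(h_1, h_2) \quad \text{in } CH^4(X \times X).
\]
\end{prop}

A formula of similar shape follows from the relations in \cite{Lat}, which build on work of R.~Zhang. The cycles appearing there depend on the choice of a Gushel--Mukai fourfold, whereas we need a cycle defined over $B$.

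\subsection{A cycle on the singular fibres}

Let $\cX^\circ \subset \bX \setminus \bZ$ be the open set where the generator $v \wedge \alpha$ of $K$ is indecomposable. At such a point, the derivative of a local equation of $I_1$ in the direction $w \in V$ is a non-zero multiple of $v \wedge w \wedge \alpha \wedge \alpha$. This does not vanish identically, so $\cX^\circ$ is smooth over $\bB$. Over $B$ we have $\cX^\circ = \cX \setminus \cZ$.

Let $\cP = \cX^\circ \times_{\bB} \cX^\circ$. In $\cP$ the subvarieties $\Delta$ and $\Gamma$ are irreducible of codimension $4$, and their complement is open in $\cW$. So $e$ extends uniquely to $CH^2_G(\cP)$. By Lemma \ref{open stratum}, every $\iota_1$-anti-invariant class in $CH^4_G(\cP)$ can be written as
\begin{equation}\label{shape}
\gamma (\Delta - \Gamma) + e \cdot \big( P_0(h_1, h_2) + \mu \, c_2(V) \big),
\end{equation}
with $\gamma, \mu \in \Q$ and $P_0$ quadratic. We shall construct such a class which vanishes over $B$ and has $\gamma \neq 0$.

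The variety $\widetilde{I}_4$ has dimension $50$, so the locus $\{ A \mid Y_A[4] \neq \emptyset \}$ has codimension at least $5$ in $\LG$. Both $\cP$ and $\Delta$ are smooth over $\LG$. Removing this locus therefore does not change their Chow groups in codimension at most $4$, and we remove it during the construction.

Then $I_3$ is proper over the remaining part of $\LG$, and it is smooth of dimension $54$. The variety $\mathcal{T} = \cP \times_{\LG} I_3$ is smooth, and the projection $\tau \colon \mathcal{T} \to \cP$ is proper of relative dimension $-1$. A point of $\mathcal{T}$ involves a third point $[v_0] \in \PP(V)$, with $K_0 = A \cap F_{v_0}$ of dimension $3$. We let $t$ be the hyperplane class on this copy of $\PP(V)$.

For $i = 1, 2$ we have $[v_i] \neq [v_0]$. Also $A \cap F_{v_i} \cap F_{v_0} = 0$, because $K_i$ is spanned by an indecomposable vector. The triple $(A, F_{v_i}, F_{v_0})$ thus gives an orthogonal bundle $W_i$ of rank $2$ on $\mathcal{T}$.

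By Lemma \ref{orientation}, a local choice of a root at $[v_0]$ orients both $W_1$ and $W_2$. The other choice reverses both orientations. So $W_1 \oplus W_2$ is globally oriented, and $\iota_1$ reverses its orientation. We define
\[
\theta = \tau_* \big( t \cdot e(W_1 \oplus W_2) \big) \in CH^4_G(\cP).
\]
This class is $\iota_1$-anti-invariant. It vanishes over $B$, where $Y_A[3]$ is empty.

\subsection{Evaluation at a fixed point}

Write $V = \C v \oplus T \oplus \C v'$, where $T$ has dimension $4$, and choose a non-degenerate $\omega \in \ext{2} T$. Let $\ext{2}_0 T$ be the space of those $\beta \in \ext{2} T$ with $\beta \wedge \omega = 0$. The subspace
\[
A_0 = \C \, v \wedge \omega \; \oplus \; v' \wedge \ext{2}_0 T \; \oplus \; \ext{3} T
\]
is Lagrangian, and $A_0 \cap F_v = \C \, v \wedge \omega$. A choice of $a$ and of a root gives a point $o \in \cX^\circ$. This point is fixed by the group $Sp(T) \subset G$, which has no non-trivial characters. Restriction to $(o, o)$ is a ring homomorphism
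\[
CH^*_G(\cP) \to CH^*(BSp(T)) = \Q[c_2(V), c_4(V)]
\]
which kills $h_1$ and $h_2$. We abbreviate $c = c_4(V)$.

\begin{lemma}\label{evaluation}
The restriction of $\theta$ to $(o, o)$ is $\pm 160 \, c$ modulo $c_2(V)$.
\end{lemma}

\begin{proof}
We first restrict to $\Delta \cong \cX^\circ$. This commutes with $\tau_*$, because $\Delta$ and $\cP$ are both smooth over $\LG$. Over $\Delta$ we have $W_1 = W_2$, with equal local orientations. Hence $e(W_1 \oplus W_2) = \pm c_2(W_1)$, with a constant sign. Since $c_1(W_1) = 0$, Equation \eqref{class of W} gives
\[
c_2(W_1) = \psi - c_2(K_0), \qquad \psi = c_2 \big( \langle v_1 \rangle \otimes \ext{2}(V / \langle v_1, v_0 \rangle) - K_1 \big).
\]
The class $\psi$ is a polynomial in $h_1$, $t$ and $c_2(V)$. For a bundle of rank $4$, the second Chern class of $\ext{2}$ is $3 c_1^2 + 2 c_2$. So $\psi \equiv 5 t^2$ modulo $h_1$ and $c_2(V)$.

By Lemma \ref{gysin}, the restriction of $\theta$ to $\Delta$ is, up to sign, the push-forward along $\PP(V)$ of
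\begin{equation}\label{integrand}
t \, (Q_{4, 3, 1} - \psi \, Q_{3, 2, 1}).
\end{equation}
This is an identity in codimension $4$, so it persists across the locus that we removed. We may therefore evaluate it at $o$.

From now on we work at $o$ and modulo $c_2(V)$. The odd power sums of $A_0$, $V$ and $\ext{2} V$ vanish, as these are representations of $Sp(T)$. In degrees $1$ to $7$, the only non-zero power sums of $V$ and $\ext{2} V$ are $p_4(V) = -4c$ and $p_4(\ext{2} V) = 8c$. By \eqref{F sextic}, the power sums $p_1, p_3, p_5, p_7$ of $A_0^\vee - F$ are
\[
6t, \qquad -6 t^3, \qquad 66 t^5 + 80 c t, \qquad 1434 t^7 + 1400 c t^3.
\]
The even ones vanish, so Newton's identities give
\begin{gather*}
q_1 = 6t, \qquad q_2 = 18 t^2, \qquad q_3 = 34 t^3, \qquad q_4 = 42 t^4, \\
q_5 = 42 t^5 + 16 c t, \qquad q_6 = 74 t^6 + 96 c t^2, \qquad q_7 = 402 t^7 + 488 c t^3.
\end{gather*}
From \eqref{schur} we get
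\begin{gather*}
Q_{2, 1} = 40 t^3, \qquad Q_{3, 1} = 120 t^4, \qquad Q_{3, 2} = 192 t^5 + 32 c t, \\
Q_{4, 1} = 168 t^5 - 32 c t, \qquad Q_{4, 3} = -400 c t^3, \\
Q_{3, 2, 1} = 352 t^6 + 192 c t^2, \qquad Q_{4, 3, 1} = -672 t^8 - 1312 c t^4.
\end{gather*}
So \eqref{integrand} equals $-2432 t^9 - 2272 c t^5$. Along $\PP(V)$, the class $t^5$ pushes forward to $1$ and $t^9$ pushes forward to $-c$. The result is $160 c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $\theta$ in the form \eqref{shape}. If $\gamma$ were zero, the restriction of $\theta$ to $(o, o)$ would be divisible by $c_2(V)$. So $\gamma \neq 0$ by Lemma \ref{evaluation}.

Now forget the group action and restrict to a fibre over $B$, where $\theta$ vanishes. With $P = -P_0 / \gamma$, the class $\Delta - \Gamma - e P(h_1, h_2)$ is zero on $(X \setminus Z)^2$. It is therefore represented by a cycle supported on $Z_1 \cup Z_2$. The projector \eqref{projector} kills all such cycles, and it fixes our class. Hence the class is zero.
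\end{proof}

\section{Conclusion of the proof}\label{conclusion}

In both cases the family $\cX \to B$ is locally complete, so $B$ dominates the moduli stack $\cF$. By Section \ref{generically defined}, parts i) and ii) of Theorem \ref{main} follow from Propositions \ref{ring sextic} and \ref{ring cube}.

For part iii) we must show that $R^*(X \times X)$ injects into cohomology. The cycle class map commutes with $\iota_1$, so we can treat the two eigenspaces $R^+$ and $R^-$ of $\iota_1$ separately.

We begin with $R^-$. By Proposition \ref{generators square},
\[
R^- = e \, \Q[h_1, h_2] + (\Delta - \Gamma) \cdot D^*.
\]
Proposition \ref{key} and \eqref{e kills} show that $R^-$ is spanned by the nine classes
\begin{equation}\label{nine}
e \, h_1^i h_2^j, \qquad 0 \leq i, j \leq 2.
\end{equation}
The cohomology class $[e]$ is anti-invariant under both involutions, and $H^1(X) = 0$. So $[e]$ lies in $H^2(X) \otimes H^2(X)$. As $\iota^* \sigma = -\sigma$, the class of $\Delta - \Gamma$ has a non-zero component in $H^{2, 0} \otimes H^{2, 4}$. By Proposition \ref{key}, the component of $[e]$ in $H^{2, 0} \otimes H^{0, 2}$ is then a non-zero multiple of $\sigma \otimes \overline{\sigma}$.

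By the hard Lefschetz theorem, the classes \eqref{nine} are all non-zero in cohomology. They lie in distinct K\"unneth components, so they are linearly independent. Thus $R^-$ injects into cohomology.

We turn to $R^+ = D^* + (\Delta + \Gamma) \cdot D^*$. The class $[e]^2$ has a non-zero component along $\sigma^2 \otimes \overline{\sigma}^2$, and no class in $D^4$ has one. So Proposition \ref{generators square} gives
\[
e^2 - b (\Delta + \Gamma) \in D^4 \quad \text{with } b \neq 0.
\]
Multiplying by $Z_1$ and using \eqref{e kills}, we find $(\Delta + \Gamma) Z_1 \in D^6$. We also know that $(\Delta + \Gamma) h_1 \in D^5$. On both $\Delta$ and $\Gamma$ we have $h_1 = h_2$ and $Z_1 = Z_2$. Therefore
\[
R^+ = D^* + \Q (\Delta + \Gamma).
\]
The ring $D^*$ injects into cohomology by Proposition \ref{ring sextic} and the K\"unneth formula. The cohomology class of $\Delta + \Gamma$ is not in its image, because it has a non-zero component along $\sigma^2 \otimes \overline{\sigma}^2$. So $R^+$ injects into cohomology too, and Theorem \ref{main} is proved. \qed

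\end{document}
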